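\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\E{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\prc{\pi^{\mathrm{rc}}}
\newcommand\ppl{\pi^{\mathrm{pl}}}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}

\begin{document}
\title{Silent planting with a growing number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the number of $k$-colourings of the random graph $G(n,m)$. For fixed $k$ and fixed average degree, $\ln Z-\ln\E Z$ is known to be tight below the condensation threshold. We let both parameters grow. For every $k=k(n)$ with $k\to\infty$ and $k=o(n)$ we locate a threshold below which $Z/\E Z\to1$ and above which $Z/\E Z\to0$ in probability. Up to $k\sim n/\ln^2n$ it is given by $\E Z=k!\,2^{(1+o(1))n/k}$. For $k=o(\sqrt n/\ln n)$ this corresponds to the average degree $(2k-1)\ln k-2\ln2+o(1)$. Beyond $n/\ln^2n$ colours an earlier threshold, caused by the largest colour class, takes over. Below the threshold, the total variation distance between a random colouring of $G(n,m)$ and the planted model tends to zero.
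\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $G(n,m)$ be a uniformly random graph on $[n]$ with $m$ edges. Write $Z_k(G)$ for the number of proper colourings $[n]\to[k]$ of a graph $G$, and put $Z=Z_k(G(n,m))$. The mean of $Z$ is easy to estimate. It is much harder to decide whether $Z$ is typically close to its mean. This question lies behind second moment bounds on the chromatic number~\cite{AN,CV} and behind the study of the geometry of the set of colourings~\cite{AC}.

Suppose that $k$ and $d$ are fixed and $m=\lceil dn/2\rceil$. Bapst, Coja-Oghlan and Efthymiou~\cite{BCE} proved that $\ln Z-\ln\E Z$ is tight if $d\le2(k-1)\ln(k-1)$, and also if $k$ is large and $d$ is below the condensation threshold
\[d_{k,\mathrm{cond}}=(2k-1)\ln k-2\ln2+o_k(1)\]
of~\cite{Cond}. Rassmann~\cite{Ra} identified the limit law. Coja-Oghlan, Kapetanopoulos and M\"uller~\cite{CKM}, building on~\cite{CKPZ}, obtained the limit law for all $k\ge3$ and $d<d_{k,\mathrm{cond}}$. For $d>d_{k,\mathrm{cond}}$ the variable $Z$ is exponentially smaller than its mean~\cite{Cond,CKM}. All these results keep $k$ and $d$ fixed. The purpose of this paper is to remove that hypothesis.

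\subsection{Planting}
Let $\Lambda$ be the set of pairs $(G,\sigma)$ of a graph on $[n]$ with $m$ edges and a $k$-colouring of it. In the \emph{random colouring model} $\prc$ we draw $G(n,m)$ conditioned on $Z>0$ and then one of its colourings uniformly. The \emph{planted model} $\ppl$ is the uniform distribution on $\Lambda$. To generate it, draw $\sigma$ from the distribution
\[\nu(\sigma)=\pr[\sigma\text{ is a colouring of }G(n,m)]/\E Z,\]
which depends only on the class sizes. Then draw a uniformly random graph $G(n,m,\sigma)$ with $m$ edges, none of them monochromatic. The planted graph has density $Z/\E Z$ with respect to $G(n,m)$.

In~\cite{BCE} the planted colouring is drawn uniformly instead, and $\prc$ is shown to be contiguous with respect to the resulting model. For growing $k$ the weights $\nu$ are needed. Indeed, \eqref{eq:tail} below shows that near the threshold the class sizes fluctuate much less under $\nu$ than under the uniform distribution.

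\subsection{Results}
Throughout, $k=k(n)$ and $m=m(n)$ satisfy
\[k\to\infty,\qquad n/k\to\infty,\qquad 1\le m<N=\tbinom n2.\]
We use the abbreviations
\[p=\frac mN,\quad\theta=-\ln(1-p),\quad s=\frac nk,\quad L=\ln k,\quad g=1+L-\frac{\theta s}2,\quad\gamma=\frac L{\sqrt s}.\]
Thus $s$ is the average size of a colour class, and the expected number of independent sets of that size is roughly $e^{gs}$.

\begin{theorem}\label{thm:main}
Fix $\eps>0$.
\begin{enumerate}
\item[(i)] If $\E Z\ge k!\,2^{(1+\eps)s}$ and $g\ge(1+\eps)\gamma$, then $\E\,|Z/\E Z-1|\to0$.
\item[(ii)] If $0<\E Z\le k!\,2^{(1-\eps)s}$, or if $\E Z>0$ and $g\le(1-\eps)\gamma$, then $Z/\E Z\to0$ in probability.
\end{enumerate}
\end{theorem}

No growth rate is imposed on $k$ or on $n/k$. Hence (i) can also be read as a uniform statement: for all $\eps,\eta>0$ there is $k_0$ such that its two conditions imply $\E|Z/\E Z-1|\le\eta$ whenever $k_0\le k\le n/k_0$.

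\begin{theorem}\label{thm:plant}
In case (i), the total variation distance between $\prc$ and $\ppl$ tends to $0$. In case (ii), the total variation distance between $G(n,m)$ and the planted graph tends to $1$.
\end{theorem}

The two conditions trade places at $k\sim n/\ln^2n$, where $\gamma\sim1$. By Proposition~\ref{prop:first} below, only the condition on $\E Z$ matters for $k\le(1-\eps)n/\ln^2n$, and only the condition on $g$ matters for $k\ge(1+\eps)n/\ln^2n$. In the latter range concentration breaks down while $\E Z/k!$ is still $e^{\Omega(n)}$. So the condensation criterion does not extend to all $k$. At the two ends of the range the threshold takes the following explicit forms.

\begin{corollary}\label{cor:explicit}
Fix $\eps>0$ and assume that $\E Z>0$.
\begin{enumerate}
\item[(a)] Let $k=o(\sqrt n/\ln n)$ and $d_k=(2k-1)\ln k-2\ln2$. Then $Z/\E Z$ tends in probability to $1$ if $2m/n\le d_k-\eps$, and to $0$ if $2m/n\ge d_k+\eps$.
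\item[(b)] Let $p$ be bounded away from $0$ and $1$, and put $\alpha_0=2\theta^{-1}\ln n$. Then $Z/\E Z$ tends in probability to $1$ if $n/k\le\alpha_0-(1+\eps)\sqrt{\alpha_0}$, and to $0$ if $n/k\ge\alpha_0-(1-\eps)\sqrt{\alpha_0}$.
\end{enumerate}
\end{corollary}

\subsection{Discussion and further related work}
Each condition of Theorem~\ref{thm:main} reflects one obstruction. Near the threshold, about $s$ vertices of a planted colouring can be recoloured independently of one another. This produces about $k!\,2^s$ colourings, and $\E Z$ must be at least that large. Moreover, the largest planted class has about $s+\sqrt s$ vertices, and $G(n,m)$ must contain independent sets of this size.

The first obstruction is the one behind condensation for fixed $k$. The idea of discarding colourings with large clusters before taking the second moment is taken from~\cite{CV,Cond}. The second obstruction is related to work of Heckel and Panagiotou~\cite{HP}. For constant $p$ they study colourings with prescribed, bounded class sizes, and they explain how the number of large independent sets can prevent concentration. Second moment arguments with growing $k$ also appear in the work of Coja-Oghlan, Panagiotou and Steger~\cite{CPS} for $p\le n^{-3/4-\eps}$ and of Heckel~\cite{He} for constant $p$. Like these dense-case arguments, ours classifies pairs of colourings by the amount that they share. The aim of those papers is the existence of colourings, not the asymptotics of $Z$. Contiguity for block models with a fixed number of classes is treated in~\cite{MSS}, and recovery with a growing number of classes in~\cite{CMSW}.

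The main difficulty is to evaluate the second moment up to a factor $1+o(1)$ when the overlap matrix has unboundedly many entries, so that the usual Laplace approximation is unavailable. We use an expansion over connected graphs, which is sharp when $k$ is well above $\sqrt n$. For smaller $k$ we add a differential inequality for a moment generating function, derived from an exchangeable pair in the spirit of Chatterjee~\cite{Ch}.

We do not describe the critical windows, and we do not treat $k=\Omega(n)$. For linear $k$ the problem becomes one of counting clique factors in the complement graph; see~\cite{Ja} for the case of perfect matchings.

\subsection{Preliminaries and notation}
We assume that $n$ is large and pass to subsequences freely. We write $\lambda=n/k^2$, and $(x)_a$ for the falling factorial. A map $\sigma:[n]\to[k]$ has class sizes $r_i=|\sigma^{-1}(i)|$ and $F=\sum_i\binom{r_i}2$ monochromatic pairs. For a second map $\tau$ we write $r_j'$ and $F'$.

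The probability that $x$ given pairs are all non-edges of $G(n,m)$ is $w(x)=\binom{N-x}m/\binom Nm$. Thus $\nu(\sigma)=w(F)/\E Z$. The sequence $w$ is non-increasing and convex, because $w(x)-w(x+1)=\binom{N-x-1}{m-1}/\binom Nm$. From $w(x+1)=(1-m/(N-x))w(x)$ we get
\begin{equation}\label{eq:w1}
w(x+z)\le e^{-\theta z}w(x)\qquad(x,z\ge0).
\end{equation}
If $\theta\le3L/s$, then $1-p=k^{-o(1)}$, and the same identity gives
\begin{equation}\label{eq:w2}
w(x+z)=\exp\big(-(1+O(k^{-1/2}))\theta z\big)\,w(x)\qquad\text{for }x+z\le k^{-1+o(1)}N.
\end{equation}
We also use the following standard consequence of Azuma's inequality~\cite{Ma}. If a function $f$ of a uniformly random permutation of $[n]$ changes by at most $C$ under a transposition, then
\begin{equation}\label{eq:azuma}
\pr[|f-\E f|\ge z]\le2\exp(-z^2/(2C^2n)).
\end{equation}

\section{Outline of the proof}

We start from three facts about the first moment, proved in Section~\ref{sec:first}. Note that $g\ge1-o(1)$ is equivalent to $\theta s\le2L+o(1)$.

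\begin{proposition}\label{prop:first}
We have $\ln(\E Z/k!)\le(n-k)(g-1)+k$. If $g\ge1-o(1)$, then also
\[\ln(\E Z/k!)\ge(n-k)(g-1)-o((1+\gamma)n).\]
\end{proposition}

\begin{proposition}\label{prop:bal}
If $g\ge1-o(1)$, there is $\zeta=o(1)$ such that with $\nu$-probability $1-o(1)$,
\[\text{\rm(B1) }\max_i|r_i-s|\le\zeta\gamma s,\qquad
\text{\rm(B2) }\theta\max_i|r_i-s|\le(2+\zeta)\gamma,\qquad
\text{\rm(B3) }\theta\sum_i(r_i+s)|r_i-s|\le\zeta\gamma n.\]
\end{proposition}

We call a map \emph{balanced} if it satisfies (B1)--(B3).

\begin{proposition}\label{prop:large}
Suppose that $1-o(1)\le g\le(1-\eps)\gamma$ for a fixed $\eps\in(0,1)$. Then there is an integer $\alpha$ such that w.h.p.\ $G(n,m)$ has no independent set of size $\alpha$, while $\nu(\max_ir_i<\alpha)=o(1)$.
\end{proposition}

We call the parameters \emph{critical} if $g\to1$ and $\gamma\le1+o(1)$. In that case
\begin{equation}\label{eq:crit1}
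s\ge L^2/2,\qquad\theta s=2L+o(1),\qquad p\sim\theta=o(1),
\end{equation}
and by (B2) and (B3) every balanced map satisfies
\begin{equation}\label{eq:crit2}
|r_i-s|\le2\sqrt s,\qquad\theta|r_i-s|\le3,\qquad\sum_i\theta|r_i-s|=o(k).
\end{equation}
The \emph{cells} of a pair $\sigma,\tau$ are the sets $\sigma^{-1}(i)\cap\tau^{-1}(j)$, and $a_{ij}$ denotes their sizes. The \emph{cluster} $\cC(G,\sigma)$ consists of the colourings $\tau$ of $G$ with $a_{jj}>3s/4$ for all $j$. Section~\ref{sec:cluster} determines its size.

\begin{proposition}\label{prop:cluster}
Let the parameters be critical and let $\sigma$ be balanced. Then w.h.p., uniformly in $\sigma$, the graph $G=G(n,m,\sigma)$ satisfies $|\cC(G,\sigma)|\le2^{(1+o(1))s}$ and $Z_k(G)\ge k!\,2^{(1-o(1))s}$.
\end{proposition}

Call a cell \emph{full} if its size is at least $(1-L^{-1/2})s$, and let $t(\sigma,\tau)$ be the total size of the full cells. The next two statements, proved in Section~\ref{sec:second}, control the second moment.

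\begin{proposition}\label{prop:far}
Fix $\eps,c\in(0,1)$ and suppose that $g\ge1-o(1)$ and $g\ge(1+\eps)\gamma$. The expected number of pairs $(\sigma,\tau)$ of balanced colourings of $G(n,m)$ with $t(\sigma,\tau)\le(1-c)gn$ is at most $(1+o(1))(\E Z)^2$.
\end{proposition}

\begin{proposition}\label{prop:near}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let the parameters be critical, let $\sigma$ be balanced and let $G=G(n,m,\sigma)$. Consider the balanced colourings $\tau$ of $G$ with $t(\sigma,\tau)\ge(1-c_0)n$ that do not arise from a member of $\cC(G,\sigma)$ by permuting the colours. Their expected number is $o(k!)$, uniformly in $\sigma$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1$.

(i) Proposition~\ref{prop:first} gives $g\ge1-o(1)$. It suffices to find a random variable $0\le Z'\le Z$ with $\E Z'\sim\E Z$ and $\E Z'^2\le(1+o(1))(\E Z)^2$. For then $Z'/\E Z\to1$ in $L^2$, and $\E[Z-Z']=o(\E Z)$. Along a subsequence one of two cases occurs.

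\emph{Case 1: $(1-c)g\ge1$ for a fixed $c\in(0,1)$.} Let $Z'$ count the balanced colourings. Since always $t(\sigma,\tau)\le n$, Propositions~\ref{prop:bal} and~\ref{prop:far} give the two estimates.

\emph{Case 2: $g\to1$.} The parameters are critical. Let $Z'$ count the balanced colourings whose cluster has size at most $2^{(1+\eps/2)s}$. Propositions~\ref{prop:bal} and~\ref{prop:cluster} give $\E Z'\sim\E Z$. Proposition~\ref{prop:far} with $c=c_0/2$ and Proposition~\ref{prop:near} give
\[\E Z'^2\le(1+o(1))(\E Z)^2+o(k!)\,\E Z+k!\,2^{(1+\eps/2)s}\,\E Z=(1+o(1))(\E Z)^2.\]

(ii) If $g\le1-c$ for a fixed $c>0$, then $\E Z=o(k!)$ by Proposition~\ref{prop:first}. A $k$-colourable graph on $n\ge k$ vertices has at least $k!$ colourings, so $Z=0$ w.h.p. We may therefore assume that $g\ge1-o(1)$.

Suppose that $g\le(1-\eps')\gamma$ for a fixed $\eps'>0$. By Proposition~\ref{prop:large}, w.h.p.\ all colourings have $\max_ir_i<\alpha$, and the expected number of such colourings is $o(\E Z)$. Markov's inequality gives the claim.

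In the remaining case $g\ge(1-o(1))\gamma$ and $\E Z\le k!\,2^{(1-\eps)s}$. Proposition~\ref{prop:first} forces $g\to1$, so the parameters are critical. By Propositions~\ref{prop:bal} and~\ref{prop:cluster}, $Y=Z/\E Z$ tends to infinity in $\ppl$-probability. Hence $\E[Y\one\{Y\le K\}]=\ppl[Y\le K]\to0$ for each fixed $K$. Since $\pr[Y>K]\le1/K$, it follows that $Y\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plant}]
In both models the colouring is uniform given the graph. The graphs have densities $\one\{Z>0\}/\pr[Z>0]$ and $Z/\E Z$ with respect to $G(n,m)$. In case (i) both densities tend to $1$ in $L^1$. In case (ii) the second tends to $0$ in probability.
\end{proof}

\section{The first moment}\label{sec:first}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Every map has $F\ge F_0=n(s-1)/2$, and $(n-k)L-\theta F_0=(n-k)(g-1)$. The upper bound follows from \eqref{eq:w1} and $k!\ge(k/e)^k$.

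For the lower bound, fix class sizes in $\{\lfloor s\rfloor,\lceil s\rceil\}$. They maximise the multinomial coefficient, so they are shared by at least $k^n/\binom{n+k-1}{k-1}=k^ne^{-O(k\ln s)}$ maps. These maps have $F\le F_0+k$. By \eqref{eq:w2} and $k!\le k^k$, the lower bound holds with an error of $O(k\ln s+\theta k+nLk^{-1/2})=o((1+\gamma)n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
(a) We have $(1-F/(N-m))^m\le w(F)\le(1-F/N)^m$. For $d=2m/n=d_k+O(1)$, the previous argument therefore yields
\[\ln(\E Z/k!)=nL+m\ln(1-1/k)+O(kL^2+k\ln s)=s\ln2+\tfrac s2\big(d_k-d+o(1)\big).\]
Moreover, $\E Z$ is non-increasing in $m$, $\gamma=o(1)$, and $\E Z\ge k!$ implies $g\ge1-o(1)$. So Theorem~\ref{thm:main} applies.

(b) We may assume that $\eps<1/2$. Here $g=1-\ln s+\theta(\alpha_0-s)/2$. If $s\ge\alpha_0$, then $g<0$. Otherwise $\gamma\sim\theta\alpha_0/(2\sqrt s)\to\infty$ and $\ln s=o(\gamma)$, whence
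\[g/\gamma=(1+o(1))\sqrt s\,(\alpha_0-s)/\alpha_0+o(1).\]
This is at most $1-\eps+o(1)$ if $s\ge\alpha_0-(1-\eps)\sqrt{\alpha_0}$. By concavity of $\sqrt s(\alpha_0-s)$, it is at least $1+\eps-o(1)$ if $4\le s\le\alpha_0-(1+\eps)\sqrt{\alpha_0}$. In that case Proposition~\ref{prop:first} supplies the condition on $\E Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bal}]
Put $P_x=\nu(r_1=x)$. Let $x\ge\lceil s\rceil+1$, take a map with $r_1=x$, and give one vertex of colour $1$ another colour $j$. There are $x(k-1)$ ways to do this. The change in $F$ is $r_j-(x-1)$, whose average is at most $-z$ with $z=x-1-\lceil s\rceil$. By convexity and \eqref{eq:w1}, the average new weight is at least $w(F-z)\ge e^{\theta z}w(F)$. Each map with $r_1=x-1$ is obtained $n-x+1\le s(k-1)$ times. Therefore
\[P_x\le\frac sx\,e^{-\theta(x-1-\lceil s\rceil)}P_{x-1}.\]
Next let $x\le\lfloor s\rfloor-1$, and give colour $1$ to one of the $n-x\ge s(k-1)$ other vertices. The average change in $F$ is
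\begin{equation}\label{eq:insert}
x+1-\frac1{n-x}\sum_{j\ge2}r_j^2\le x+1-\frac{n-x}{k-1},
\end{equation}
and each map with $r_1=x+1$ is obtained $(x+1)(k-1)$ times. As before,
\[P_x\le\frac{x+1}s\,e^{-\theta(\lfloor s\rfloor-1-x)}P_{x+1}.\]
Both ratio bounds improve as $x$ moves away from $s$. Iterating them $z$ times and summing over the starting point, we get
\begin{equation}\label{eq:tail}
\nu(|r_1-s|\ge z+1)\le2\exp\Big(-\Big(\theta+\frac1{s+z}\Big)\binom z2\Big)\qquad(z=1,2,\ldots).
\end{equation}

A union bound with $z=\lceil10(\sqrt{sL}+L)\rceil=o(\gamma s)$ gives (B1). A union bound with $z=1+\lceil((2L+2\sqrt L)/\theta)^{1/2}\rceil$ gives (B2), because $\theta\le(2+o(1))L/s$. Finally, \eqref{eq:tail} implies $\E_\nu(r_1-s)^2=O(1+1/\theta)$. So the left-hand side of (B3) has mean $O(n(\theta+\sqrt\theta)+k)=o(\gamma n)$, and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
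The assumptions imply $s\le2L^2$ and $\theta s\sim2L$. Let $\alpha=\lceil s+(1-\eps/2)\sqrt s\,\rceil$. By \eqref{eq:w1}, the expected number of independent sets of size $\alpha$ is at most
\[(en/s)^\alpha e^{-\theta\binom\alpha2}=\exp\big(\alpha(g-\theta(\alpha-1-s)/2)\big)\le\exp(-\eps\alpha\gamma/3)=o(1).\]

Let $E_x$ be the event that $r_1=x$ and $r_i<\alpha$ for all $i\ge2$. For $\lfloor s\rfloor\le x<\alpha$, giving colour $1$ to a further vertex leads from $E_x$ to $E_{x+1}$, and $(n-x)/(k-1)\ge s-1$. Hence \eqref{eq:insert}, convexity and \eqref{eq:w2} give
\[\nu(E_{x+1})\ge\frac{s-1}\alpha\,e^{-(1+o(1))\theta(x+3-s)}\,\nu(E_x).\]
Over this range of $x$, the factors $(s-1)/\alpha$ multiply to $\Omega(1)$ and the exponents sum to $-(1-\eps/2+o(1))^2L$. Thus $\nu(E_\alpha)=\Omega(k^{-1+\eps/2})\,\nu(E_x)$ or more, for each such $x$. By symmetry $\nu(E_\alpha)\le1/k$, so $\nu(E_x)=O(k^{-\eps/2})$.

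If all classes are smaller than $\alpha$, then at least $k/\alpha$ of them have size at least $\lfloor s\rfloor$. By symmetry again,
\[\nu(\max_ir_i<\alpha)\le\alpha\sum_{x=\lfloor s\rfloor}^{\alpha-1}\nu(E_x)=O(\alpha^2k^{-\eps/2})=o(1).\qedhere\]
\end{proof}

\section{Counting the colourings in a cluster}\label{sec:cluster}

This section proves Proposition~\ref{prop:cluster}. Let $G=G(n,m,\sigma)$. By \eqref{eq:crit1} we have $np=k^{1+o(1)}$ and $m/n\to\infty$. Consider $e\le n$ bichromatic pairs and $f$ further bichromatic pairs. The probability that the former are all edges and the latter are all non-edges is at most
\begin{equation}\label{eq:ef}
(2p)^e\big(1-(m-e)/N\big)^f\le(2p)^e\exp(-(1-o(1))\theta f).
\end{equation}

\subsection{Free pairs}
For $j\ne\sigma(v)$, call $(v,j)$ \emph{free} if $v$ has no neighbour of colour $j$. By \eqref{eq:w2} this has probability $w(F+r_j)/w(F)\sim e^{-\theta r_j}=\Theta(k^{-2})$. By \eqref{eq:crit2}, the expected number of free pairs is $(1+o(1))nke^{-\theta s}\sim s$. The sets of non-edges required by two different pairs $(v,j),(v',j')$ have at most one common element. So both are free with probability at most
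\[e^{-\theta(r_j+r_{j'}-1)}\sim e^{-\theta r_j}e^{-\theta r_{j'}}.\]
By Chebyshev's inequality there are $(1+o(1))s$ free pairs w.h.p.

\subsection{The lower bound}
Fix one vertex in each colour class and call it an anchor. Discard a free pair $(v,j)$ if $v$ is an anchor, if $v$ belongs to a second free pair, or if $(v',j)$ is free for a neighbour $v'$ of $v$. The expected numbers of pairs discarded for these three reasons are $O(1)$, $O(nk^{-2})$ and, by \eqref{eq:ef}, $O(n^2kp\,k^{-3.8})$. All three are $o(s)$, so w.h.p.\ $(1-o(1))s$ pairs remain.

Recolouring the vertices according to any subset of the remaining pairs gives a proper colouring. These colourings are distinct and agree on the anchors, so they stay distinct after permuting the colours. Hence $Z_k(G)\ge k!\,2^{(1-o(1))s}$.

\subsection{The upper bound}
A \emph{move} is a non-empty set of pairs $(v,j)$ with $j\ne\sigma(v)$, whose vertices are distinct and include at most $0.26s$ vertices of each class of $\sigma$. Two pairs $(v,j),(v',j')$ are \emph{linked} if $vv'$ is an edge of $G$ and either $j=\sigma(v')$ or $j'=\sigma(v)$. A move is \emph{admissible} if it is connected under links and, for each of its pairs $(v,j)$, every neighbour of $v$ in $\sigma^{-1}(j)$ is a vertex of the move.

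Let $\tau\in\cC(G,\sigma)$. By \eqref{eq:crit2}, $\tau$ changes the colour of at most $0.26s$ vertices in each class. Since $\tau$ is proper, each link component of $\{(v,\tau(v)):\tau(v)\ne\sigma(v)\}$ is an admissible move. The components determine $\tau$. Therefore $\log_2|\cC(G,\sigma)|$ is at most the number of admissible moves.

The admissible moves of size one are the free pairs. For size $\ell\ge2$ we enumerate moves together with a spanning tree of links. There are at most $4^\ell$ rooted plane trees and at most $nk$ choices for the root. Given its parent $(v,j)$, a node $(v',j')$ can be chosen in at most $r_jk+n\le3n$ ways.

Admissibility requires the $\ell-1$ edges of the tree. For each $(v,j)$ it also requires that $v$ is not adjacent to any vertex of $\sigma^{-1}(j)$ outside the move. These non-edges are all distinct, and there are at least $0.73s\ell$ of them. By \eqref{eq:ef}, the expected number of admissible moves of size $\ell$ is at most
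\[4^\ell nk(6np)^{\ell-1}k^{-1.4\ell}=n\big(k^{-0.4+o(1)}\big)^\ell.\]
The sum over $\ell\ge3$ is $o(s)$. For $\ell=2$ there are $(2-o(1))s$ required non-edges, so the bound improves to $nk^{-2+o(1)}=o(s)$. By Markov's inequality there are w.h.p.\ $(1+o(1))s$ admissible moves in total. This proves Proposition~\ref{prop:cluster}.

\section{The second moment computation}\label{sec:second}

\subsection{The overlap}
Until the end of Section~\ref{sec:lead} we work under the assumptions of Proposition~\ref{prop:far}. Fix a balanced $\sigma$ and the class sizes $(r_j')$ of a balanced map, and let $\tau$ be uniformly random with these class sizes. Expectations now refer to $\tau$, and all estimates are uniform in the class sizes. Put
\[X=\sum_{i,j}\binom{a_{ij}}2,\qquad M=\E X=FF'/N.\]
Both maps are colourings of $G(n,m)$ with probability $w(F+F'-X)$. By (B1), all class sizes are at most $s_+=2Ls$. Hence $F,F'\le k^{-1+o(1)}N$ and $M\le s_+^2$.

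\begin{lemma}\label{lem:K}
There is $\vartheta=(1+O(k^{-1/2}))\theta$, depending only on the class sizes, such that
\[w(F+F'-X)\le(1+o(1))\,w(F)w(F')\exp\big(\vartheta X-(e^\vartheta-1)M\big).\]
\end{lemma}
\begin{proof}
Let $q_i=1/((N-i-F)(N-i-F'))$ for $0\le i<m$. Since $N-m=k^{-o(1)}N$, we have $1\le(N-i)^2q_i\le1+O(k^{-1/2})$. Put $\vartheta=\sum_i(N-i)q_i$, which is $(1+O(k^{-1/2}))\theta$. From $w(x)=\prod_{i<m}(1-x/(N-i))$ we get
\[\frac{w(F+F'-X)}{w(F)w(F')}=\prod_{i<m}\big(1+((N-i)X-NM)q_i\big)\le\exp\Big(\vartheta X-\vartheta M-M\sum_iiq_i\Big).\]
Furthermore,
\[\sum_iiq_i\ge\int_0^m\frac{x\,dx}{(N-x)^2}-\frac m{(N-m)^2}=e^\theta-1-\theta-\frac m{(N-m)^2}.\]
The last term times $M$ is at most $k^{-2+o(1)}$. Replacing $\theta$ by $\vartheta$ in $M(e^\theta-1-\theta)$ causes an error of at most $M\theta^2k^{-1/2+o(1)}=o(1)$.
\end{proof}

Put $\delta=10^{-3}$. Call a cell \emph{big} if its size exceeds $\delta s$, and let $\cN$ be the event that no cell is big. We prove three estimates.

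\begin{lemma}\label{lem:small}
For $0\le\beta\le5L/s$ we have $\E[e^{\beta X}\one_\cN]\le(1+o(1))\exp\big((e^\beta-1)M+\lambda k^{0.01}\big)$.
\end{lemma}

\begin{lemma}\label{lem:big}
We have $\E[e^{\vartheta X}(1-\one_\cN)\one\{t(\sigma,\tau)\le(1-c)gn\}]=o\big(\exp((e^\vartheta-1)M)\big)$.
\end{lemma}

\begin{lemma}\label{lem:stein}
If $\lambda>k^{-0.02}$, then $\E[e^{\vartheta(X-M)}\one_\cN]\le(1+o(1))\exp(\vartheta^2M/2)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
On $\cN$ use Lemma~\ref{lem:small} if $\lambda\le k^{-0.02}$, and Lemma~\ref{lem:stein} otherwise. Together with Lemma~\ref{lem:big} this yields
\[\E\big[\exp(\vartheta X-(e^\vartheta-1)M)\,\one\{t(\sigma,\tau)\le(1-c)gn\}\big]\le1+o(1).\]
Now apply Lemma~\ref{lem:K}, and sum over $\sigma$ and over the class sizes of $\tau$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}
Put $y=e^\beta-1$, so that $y\le k^{o(1)}/s$. For $2\le a\le\delta s$ let $\kappa(a)$ be the sum of $y^{|E(H)|}$ over all connected graphs $H$ on $[a]$. Counting spanning trees gives
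\[\kappa(a)\le a^{a-2}y^{a-1}e^{\beta\binom a2}.\]
For $a>\delta s$ put $\kappa(a)=e^{\beta\binom a2}$.

In each cell that is not big, expand $(1+y)^{\binom a2}$ as a sum over graphs on the cell and group the terms by their components. Keep each big cell as a single set. This writes $e^{\beta X}$ as a sum of terms $\prod_{S\in\cS}\kappa(|S|)$ over distinct families $\cS$. Each family consists of disjoint sets of size at least two that are monochromatic under both $\sigma$ and $\tau$.

Let $\cS$ be a family of disjoint $\sigma$-monochromatic sets with total size $u$. All its sets are $\tau$-monochromatic with probability at most $\prod_{S\in\cS}\sum_j(r'_j)_{|S|}\big/(n)_u$. Also,
\[\ln\frac{n^u}{(n)_u}\le n\int_0^{u/n}-\ln(1-x)\,dx=n\sum_{\ell\ge2}\frac{(u/n)^\ell}{\ell(\ell-1)}\le\frac{u^2}n.\]
So the contribution of $\cS$ to the expectation is at most
\begin{equation}\label{eq:family}
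e^{u^2/n}\prod_{S\in\cS}\omega(S),\qquad\text{where }\omega(S)=\kappa(|S|)\,n^{-|S|}\sum_j(r'_j)_{|S|}.
\end{equation}

For $1\le z\le e^3$ let $\Phi(z)=\sum_S\omega(S)z^{|S|}$, summed over the $\sigma$-monochromatic sets with $2\le|S|\le\delta s$. Sets of size two contribute at most $yMz^2$, and $yM\le sk^{o(1)}$. Sets of size $a\ge3$ contribute at most
\[\frac{ns_+^{a-1}}{a!}\cdot\kappa(a)\cdot\frac{ns_+^{a-1}}{n^a}\,z^a\le ezn\Big(\frac{ezys_+^2e^{\beta a/2}}n\Big)^{a-1}\le ezn\big(k^{-1+2.5\delta+o(1)}\big)^{a-1}.\]
The sum of these bounds is at most $\lambda k^{6\delta}$. With $\rho=k^{\delta-1}$, so that $\rho n=sk^\delta$, we conclude that
\begin{equation}\label{eq:Phi}
\Phi(e^\rho)\le yM+\lambda k^{0.01},\qquad\Phi(e^3)=o(\rho n).
\end{equation}

On $\cN$ only sets of size at most $\delta s$ occur. Families with $u\le\rho n$ have $u^2/n\le\rho u$, so together they contribute at most $\exp\Phi(e^\rho)$. The other families have $u^2/n\le2u-\rho n$, so they contribute at most $\exp(\Phi(e^2)-\rho n)=o(1)$. \qed

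\subsection{Proof of Lemma~\ref{lem:big}}
We use the same expansion with $\beta=\vartheta$. For $a>\delta s$ let
\[W(a)=\sum_{|S|=a}\omega(S)=\sum_{i,j}\binom{r_i}a\binom{r'_j}a\frac{a!}{n^a}\,e^{\vartheta\binom a2}.\]
By (B1), all class sizes are at most $(1+\zeta\gamma)s$, where $\zeta\gamma=o(g)$. We only need to consider $a$ up to this size. Then $\vartheta a=\theta a+o(1)$. Also $k^2=e^{o(ga)}$, since $ga\ge\delta L\sqrt s$. The inequality $\ln(1+x)\le\sqrt x$ gives $\binom ra\le\exp(2\sqrt{a(r-a)})$. By Stirling's formula,
\begin{equation}\label{eq:W}
\frac{\ln W(a)}a\le-g+\frac{\theta(a-s)}2+4\sqrt{(1+\zeta\gamma)\frac sa-1}+o(g).
\end{equation}

Call a set \emph{medium} if $\delta s<|S|<(1-L^{-1/2})s$, and \emph{full} if it is larger. For medium sizes we have
\[g-\theta(a-s)/2=1+L-\theta a/2\ge\max\{g,\sqrt L\},\]
while the square root in \eqref{eq:W} is $O(1)+o(g)$. Hence $W(a)\le e^{-(3+g/2)a}$. For full sizes the square root is $o(g)$, so
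\[W(a)\le\exp\big(-a(g-\psi(a)-o(g))\big),\qquad\text{where }\psi(a)=\theta\max\{a-s,0\}/2.\]
Put $\eta=\min\{\eps/15,c/4\}$, and for full $S$ define
\[\omega^*(S)=\omega(S)\exp\big(|S|((1-\eta)g-\psi(|S|))\big).\]
The two bounds on $W$ show that
\begin{equation}\label{eq:B}
B:=\sum_{S\text{ full}}\omega^*(S)+\sum_{S\text{ medium}}\omega(S)e^{3|S|}\le e^{-\Omega(s)}.
\end{equation}

Every family that occurs in the lemma contains a medium or full set, and its full sets have total size $t\le(1-c)gn$. By (B2), $\psi(|S|)\le(1+\zeta/2)\gamma\le(1-\eps/3)g$. By (B3), the sum $\Psi$ of $|S|\psi(|S|)$ over the full sets of the family is at most $\theta\sum_ir_i|r_i-s|=o(gn)$. We claim that
\begin{equation}\label{eq:gain}
t^2/n-(1-\eta)gt+\Psi\le-\eta t.
\end{equation}
If $t\le\eta n$, the left-hand side is at most $t(\eta-(\eps/3-\eta)g)$. If $t>\eta n$, it is at most $gt(\eta-c+o(1))$. Both bounds are at most $-\eta t$, because $g\ge1/2$.

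Consider first the families with $u\le\rho n$. For full sets we have $\omega(S)e^{\rho|S|}\le\omega^*(S)$. By \eqref{eq:family}, \eqref{eq:Phi} and \eqref{eq:B}, these families contribute at most
\[e^{\Phi(e^\rho)}(e^B-1)\le\exp\big(yM+\lambda k^{0.01}-\Omega(s)\big)=o(e^{yM}).\]
For a family with $u>\rho n$ we use $u^2/n\le t^2/n+2(u-t)$ and \eqref{eq:gain}. They bound \eqref{eq:family} by
\[e^{-\eta u}\prod_{S\text{ full}}\omega^*(S)\prod_{S\text{ not full}}\omega(S)e^{3|S|}.\]
The sum over these families is at most $\exp(-\eta\rho n+B+\Phi(e^3))=o(1)$. \qed

\subsection{The leading constant}\label{sec:lead}
We now prove Lemma~\ref{lem:stein}. Since $\lambda>k^{-0.02}$, we have $s\ge k^{0.98}$ and $\gamma\le k^{-0.48}$. Put
\[\xi_i=r_i-s,\qquad\xi'_j=r'_j-s,\qquad b_{ij}=a_{ij}-\lambda,\qquad D=\sum_{i,j}b_{ij}^2.\]
The matrix $b$ has row sums $\xi$ and column sums $\xi'$. Both vectors sum to zero, their entries are at most $\gamma s=L\sqrt s$ in absolute value, and $\|\xi\|^2,\|\xi'\|^2\le nL^2$. From $2F=n(s-1)+\|\xi\|^2$ and $D=2X+n-s^2$ we get
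\begin{equation}\label{eq:D}
2M=s^2+O(sL^2),\qquad D=n+2(X-M)+O(sL^2).
\end{equation}

\subsubsection*{Truncation}
Let $T=\lambda k^{0.1}$, and note that $T\ge\max\{k^{0.08},\lambda\}\ge n^{0.02}$. Let $\|b\|_\square$ be the maximum of $|x^{\mathsf T}bx'|$ over $x,x'\in[-1,1]^k$. Define
\[\cA=\{\max a_{ij}\le T,\ \|b\|_\square\le nk^{-1/3}\},\qquad\cA_0=\{\max a_{ij}\le T-1,\ \|b\|_\square\le nk^{-1/3}-4\}.\]
Swapping the colours of two vertices takes $\cA_0$ into $\cA$.

The variable $a_{ij}$ is hypergeometric with mean at most $2\lambda$, so $\pr[a_{ij}>T-1]\le e^{-T}$. For fixed $x,x'\in\{\pm1\}^k$, the variable $x^{\mathsf T}bx'$ has mean $O(\gamma n)$ and changes by at most $4$ under a swap. By \eqref{eq:azuma} and a union bound,
\[1-\pr[\cA_0]\le k^2e^{-T}+2\cdot4^ke^{-\Omega(nk^{-2/3})}\le e^{-T/2},\]
because $nk^{-2/3}=\lambda k^{4/3}$. Let $0\le\beta\le\vartheta$. Then $M(e^{2\beta}-1-2\beta)=O(L^2)$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:small}, applied with $2\beta$, give
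\begin{equation}\label{eq:trunc}
\E[e^{\beta(X-M)}\one_{\cN\setminus\cA_0}]\le\exp\big(O(L^2)+\lambda k^{0.01}-T/4\big)\le n^{-10}.
\end{equation}
It therefore suffices to bound $\varphi(\beta)=\E[e^{\beta(X-M)}\one_\cA]$ at $\beta=\vartheta$.

\subsubsection*{Switching}
Consider triples $(v,v_1,v_2)$ of distinct vertices with $\sigma(v)=\sigma(v_1)\ne\sigma(v_2)$. Let $\cU$ be the set of those with $\tau(v)=\tau(v_2)\ne\tau(v_1)$, and $\cU'$ the set of those with $\tau(v)=\tau(v_1)\ne\tau(v_2)$. Swapping $\tau(v_1)$ and $\tau(v_2)$ is a bijection from maps with a marked triple in $\cU$ to maps with a marked triple in $\cU'$. If $v,v_1,v_2$ lie in the cells $(i,j),(i,j'),(i',j)$ before the swap, then $X$ increases by
\[\Delta=2+b_{ij}+b_{i'j'}-b_{ij'}-b_{i'j}.\]
Every map within one swap of $\cA$ lies in $\cN$ and has $|\beta\Delta|=O(\vartheta T)=O(Lk^{-0.9})$. So the bijection and \eqref{eq:trunc} yield
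\begin{equation}\label{eq:switch}
\E\big[e^{\beta(X-M)}\one_\cA(|\cU'|-|\cU|)\big]\le\E\Big[e^{\beta(X-M)}\one_\cA\sum_{\cU}(e^{\beta\Delta}-1)\Big]+O(n^{-7}).
\end{equation}

Counting triples according to the cell of $v$, we find
\begin{align*}
|\cU'|-|\cU|&=\sum_{i,j}a_{ij}\big[(a_{ij}-1)(n-r_i-r'_j+a_{ij})-(r_i-a_{ij})(r'_j-a_{ij})\big]\\
&=2(n-1)X-\sum_{i,j}a_{ij}(r_i-1)(r'_j-1)\\
&=2(n-1)(X-M)-\xi^{\mathsf T}b\xi'+\|\xi\|^2\|\xi'\|^2/n.
\end{align*}
On $\cA$ we have $|\xi^{\mathsf T}b\xi'|\le L^2snk^{-1/3}$. Hence
\begin{equation}\label{eq:lhs}
|\cU'|-|\cU|\ge2(n-1)(X-M)-L^2snk^{-1/3}.
\end{equation}

\subsubsection*{The right-hand side of \eqref{eq:switch}}
We work on $\cA$. Write $\langle f\rangle=\sum_{i,j,i',j'}a_{ij}a_{ij'}a_{i'j}f$, where all four indices range over $[k]$. The terms with $i'=i$ or $j'=j$ have $\Delta=2>0$, and the other terms enumerate $\cU$. Therefore
\[\sum_\cU(e^{\beta\Delta}-1)\le\beta\langle\Delta\rangle+\beta^2\langle\Delta^2\rangle.\]
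Let $R=k^{-1/30}s^2(n+D)$. We claim that
\begin{equation}\label{eq:sums}
\langle1\rangle=ns^2+O(R),\qquad\langle b_{ij}\rangle,\langle b_{ij'}\rangle,\langle b_{i'j}\rangle=s^2D+O(R),\qquad\langle b_{i'j'}\rangle=O(R).
\end{equation}
The first estimate holds because $r_ir'_j=(1+O(\gamma))s^2$. Next,
\[\langle b_{ij}\rangle=\sum_{i,j}r_ir'_jb_{ij}^2+\lambda\big(s\|\xi\|^2+s\|\xi'\|^2+\xi^{\mathsf T}b\xi'\big),\]
and the second summand is $O(\lambda snL^2)=O(R)$. With $Q_i=\sum_ja_{ij}r'_j=(1+O(\gamma))s^2$ we have
\[\langle b_{ij'}\rangle=\sum_iQ_i\sum_{j'}b_{ij'}^2+\lambda\sum_i(Q_i-s^2)\xi_i.\]
Here the second summand is $O(\lambda k\gamma^2s^3)=O(ns^2L^2/k)=O(R)$. The estimate for $\langle b_{i'j}\rangle$ is symmetric.

For the last estimate, let $b_{i\cdot}$ and $b_{\cdot j}$ denote the rows and columns of $b$, viewed as column vectors. Substituting $a_{ij'}=\lambda+b_{ij'}$ and $a_{i'j}=\lambda+b_{i'j}$ gives
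\[\langle b_{i'j'}\rangle=\lambda\big(s\|\xi\|^2+s\|\xi'\|^2+2\xi^{\mathsf T}b\xi'\big)+\sum_{i,j}a_{ij}\,b_{\cdot j}^{\mathsf T}b\,b_{i\cdot}.\]
The first summand is $O(R)$. The absolute value of the second is at most
\[\|b\|_{\mathrm{op}}\sum_{i,j}a_{ij}\frac{\|b_{i\cdot}\|^2+\|b_{\cdot j}\|^2}2\le2sD\|b\|_{\mathrm{op}}.\]
Since $\sum|b_{ij}|\le2n$ and $|b_{ij}|\le T$,
\[\|b\|_{\mathrm{op}}^4\le\operatorname{tr}\big((bb^{\mathsf T})^2\big)=\sum_{i,j}b_{ij}\,b_{\cdot j}^{\mathsf T}b\,b_{i\cdot}\le2nT^2\|b\|_\square\le2s^4k^{-2/15}.\]
This proves \eqref{eq:sums}.

Each of $\langle b_{ij}^2\rangle$, $\langle b_{ij'}^2\rangle$, $\langle b_{i'j}^2\rangle$, $\langle b_{i'j'}^2\rangle$ is $O(Ts^2D)$. To see this, bound one of the three factors $a$ by $T$ and sum out the other two. As $\beta T=O(Lk^{-0.9})$, it follows that $\beta\langle\Delta^2\rangle=O(R)$. With \eqref{eq:sums} and \eqref{eq:D} we obtain, for absolute constants $C$ and $C'$,
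\begin{align}
\sum_\cU(e^{\beta\Delta}-1)&\le\beta s^2\big(2n-D+Ck^{-1/30}(n+D)\big)\nonumber\\
&\le\beta s^2\big((1+C'k^{-1/30})n-2(1-Ck^{-1/30})(X-M)\big).\label{eq:rhs}
\end{align}

\subsubsection*{Conclusion}
Insert \eqref{eq:lhs} and \eqref{eq:rhs} into \eqref{eq:switch}, and collect the terms with $X-M$ on the left. They form a multiple of $\varphi'(\beta)$ with coefficient at least $2(n-1)$, while the remaining right-hand side is positive. Hence
\[\varphi'(\beta)\le\Big((1+O(k^{-1/30}))\frac{\beta s^2}2+L^2sk^{-1/3}\Big)\varphi(\beta)+O(n^{-8}).\]
We have $\varphi(0)\le1$ and $\vartheta s=O(L)$. Gr\"onwall's inequality therefore gives $\varphi(\vartheta)\le(1+o(1))\exp(\vartheta^2s^2/4)$. Finally, $\vartheta^2s^2/4=\vartheta^2M/2+o(1)$ by \eqref{eq:D}. \qed

\subsection{Proof of Proposition~\ref{prop:near}}
We need one elementary bound. If $\mu\ge\lambda$, $0\le\beta\le3L/s$ and $\mu e^{\beta A}\le sk^{-1/10}$, then
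\begin{equation}\label{eq:onecell}
\sum_{0\le a\le A}\frac{\mu^ae^{\beta a^2}}{a!}\le e^{22\mu}.
\end{equation}
Indeed, the terms with $a\le s/L$ sum to at most $\exp(e^3\mu)$. Each later term is at most $(eLk^{-1/10})^a$. As $s/L\ge L/2$, the later terms sum to at most $1/k\le\mu$.

Call a class of $\tau$ \emph{matched} if it contains a cell of size greater than $3s/4$, and let $h$ be the number of unmatched classes. Unmatched classes contain no full cell, so $t(\sigma,\tau)\ge(1-c_0)n$ implies $h\le2c_0k$. By \eqref{eq:crit2}, two cells larger than $3s/4$ cannot lie in the same class of $\sigma$. So we can permute the colours of $\tau$ in such a way that $a_{jj}>3s/4$ for every matched class $j$. This costs a factor of at most $k!$. If $h=0$, the permuted colouring lies in the cluster. It remains to show that the expected number of permuted colourings with $1\le h\le2c_0k$ is $o(1)$.

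Fix the set $I$ of the $h$ unmatched colours. Put
\[S_j=\tau^{-1}(j)\quad(j\in I),\qquad S_j=\tau^{-1}(j)\setminus\sigma^{-1}(j)\quad(j\notin I).\]
These sets determine $\tau$. They are disjoint and cover $\sigma^{-1}(I)$, which has at least $hs/2$ vertices. Let $x=(k/h)^{1/8}$, and put $x_i=x$ for $i\in I$ and $x_i=1$ otherwise. Then
\begin{equation}\label{eq:weights}
1\le x^{-hs/2}\prod_j\prod_{v\in S_j}x_{\sigma(v)},\qquad\sum_ix_i\le2k,\qquad\sum_vx_{\sigma(v)}\le3n.
\end{equation}
By \eqref{eq:w1}, $\tau$ is a colouring of $G(n,m,\sigma)$ with probability at most $\prod_je^{-\theta f_j}$. Here $f_j$ counts the pairs in $\tau^{-1}(j)$ that are bichromatic under $\sigma$. We multiply this bound by the right-hand side of the first inequality in \eqref{eq:weights}, and then sum over the sets $S_j$ independently. Note that $\theta r_j'\ge2L-4$ by \eqref{eq:crit1} and \eqref{eq:crit2}.

For $j\notin I$, the size $\ell=|S_j|$ is at most $0.26s$, and $f_j\ge\ell(r'_j-\ell)$. So $e^{-\theta f_j}\le(e^4k^{-2})^\ell e^{\theta\ell^2}$. The weighted sum over $S_j$ is at most
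\[\sum_{\ell\le0.26s}\frac{(3e^4\lambda)^\ell e^{\theta\ell^2}}{\ell!}\le e^{O(\lambda)}.\]
Here \eqref{eq:onecell} applies because $e^{0.26\theta s}=k^{0.52+o(1)}$.

For $j\in I$ we have $2f_j=r_j'^2-\sum_ia_{ij}^2$. So $e^{-\theta f_j}\le\prod_i(e^2/k)^{a_{ij}}e^{\theta a_{ij}^2/2}$. As $r_i\le2s$, the weighted sum over $S_j$ is at most
\[\prod_i\sum_{a\le3s/4}\frac{(2e^2\lambda x_i)^ae^{\theta a^2/2}}{a!}\le\exp\Big(O\Big(\lambda\sum_ix_i\Big)\Big)=e^{O(s)}.\]
Here \eqref{eq:onecell} applies because $x_ie^{3\theta s/8}\le k^{7/8+o(1)}$.

There are at most $k^h$ choices for $I$. Hence, for an absolute constant $C$, the expected number of permuted colourings with a given $h\ge1$ is at most
\[k^h(h/k)^{hs/16}e^{Chs}\le\big(ke^{Cs}(2c_0)^{s/16}\big)^h.\]
Since $k\le e^s$, this is at most $e^{-sh}$ if $c_0$ is a small enough constant. Summing over $h\ge1$ completes the proof. \qed

\end{document}
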